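\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\adj}{adj}

\title[Decomposition by a spectral projector]
{Decomposing determinantal representations by a spectral projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose the determinant of a matrix of linear forms is a product of two
coprime factors. Kerner and Vinnikov proved that the matrix splits into the
two corresponding blocks as soon as it does so near each point where both
factors vanish.

We give a short elementary proof, in any characteristic. The projector of
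the primary decomposition is homogeneous of degree zero, and the local
splittings show that it has no poles. Hence it is constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setup}\label{Sec.Setup}
Fix an algebraically closed field $\kk$ and put $S=\kk[x_0,\dots,x_n]$,
$n\ge1$. Consider a $d\times d$ matrix $\cM$ of linear forms with
\[
\det\cM=f_1f_2,
\]
where $f_1,f_2$ are coprime forms of positive degree. Thus $\cM$ is a
\emph{determinantal representation} of $X=X_1\cup X_2\subset\PP^n$, with
$X_\alpha=\{f_\alpha=0\}$. The forms $f_\alpha$ need not be irreducible or
square-free. The representation is called
\begin{itemize}
\item[--] \emph{globally decomposable} if $U\cM V=\cM_1\oplus\cM_2$ for some
$U,V\in GL(d,\kk)$, with $\det\cM_\alpha=f_\alpha$ up to a non-zero constant;
\item[--] \emph{locally decomposable at $p\in\PP^n$} if, in an affine chart,
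$U\cM V=\cM_1\oplus\cM_2$ for some $U,V$ invertible over the local ring at
$p$, with $\det\cM_\alpha=f_\alpha$ up to a unit.
\end{itemize}
The local form in \cite{KV} has an additional identity block, which we absorb
into $\cM_1$. The local ring may consist of rational functions, convergent
series or formal series. We use formal series, since this gives the weakest
hypothesis.

\subsection{A short history}
\begin{itemize}
\item Motzkin and Taussky \cite{MT} showed that two complex matrices commute
if all their linear combinations are diagonalizable. In that situation $X$
is a union of lines. Kato \cite[Ch.~II, Theorem~2.6]{Kato} proved this by
applying Liouville's theorem to the eigenprojections of the pencil. We borrow
from him the idea that a spectral projector without poles must be constant.

\item The local-to-global theorem for arbitrary $X_1,X_2$ is due to Kerner
and Vinnikov, who gave two proofs. The first \cite[Theorem~3.1]{KV} applies
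Noether's $AF+BG$ theorem to the adjugate of $\cM$. This yields two pairs of
constant matrices, which are then shown to be complementary idempotents and
to split the adjugate. The second \cite[Proposition~3.3]{KV} splits the
kernel sheaf. It returns to matrices through the uniqueness of minimal free
resolutions and the theorem of Cook and Thomas \cite{CT} that the sheaf
determines $\cM$.

\item The same authors later extended the theorem to matrices over graded
rings, by means of a module that obstructs decomposability
\cite[\S3]{KV2}. The module $Q$ below is a variant of theirs.

\item The paper \cite{KV} also gives a direct proof of Beauville's
description of the sheaves that come from determinantal representations
\cite[Theorem~A]{B}. The study of these sheaves by a finite linear
projection goes back to Eisenbud and Schreyer \cite{ES}; see also
\cite[\S1]{B2}.
\end{itemize}

\subsection{Results and contents}
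Our purpose is to simplify the proof of the main theorem of \cite{KV}:

\smallskip\noindent
\textbf{Theorem \ref{Thm.Main}.} \emph{The representation $\cM$ is globally
decomposable if and only if it is locally decomposable at every point of
$X_1\cap X_2$.}
\smallskip

We write $\cM=x_0\one-A(x_1,\dots,x_n)$. Over the field $\kk(x_1,\dots,x_n)$
the splitting then exists by linear algebra, with no hypothesis at all. So
there are no idempotents to construct and no local splittings to glue or
lift. It remains only to see that one explicit matrix has no denominator.
The hypothesis shows that this denominator divides both a power of $x_1$ and
a power of $x_2$. This observation replaces Noether's theorem in the first
proof of \cite{KV}, and the sheaves and resolutions in the second.

The textbook facts we use are recalled in \S\ref{Sec.Prelim}, and the proof
is in \S\ref{Sec.Main}. It also shows that one point on each irreducible
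component of $X_1\cap X_2$ suffices (Corollary~\ref{Cor.Generic}).

The last two sections are supplements and are not used for
Theorem~\ref{Thm.Main}. In \S\ref{Sec.Kernels} the form $x_0\one-A$ gives a
short proof of the classification of kernel sheaves; there we only combine
known ideas. In \S\ref{Sec.Sym} we treat symmetric and self-adjoint
representations.

\section{Preliminaries and notation}\label{Sec.Prelim}
Put $R=\kk[x_1,\dots,x_n]$, so that $S=R[x_0]$, and let $K$ be the fraction
field of $R$.

\subsection{The cokernel of a characteristic matrix}\label{Sec.Coker}
Let $A$ be a $d\times d$ matrix over $R$. For $g\in S$, write $g(A)$ for the
result of substituting $A$ for $x_0$. By division with remainder, the map
$\sum x_0^jv_j\mapsto\sum A^jv_j$, where $v_j\in R^d$, identifies
\[
S^d/(x_0\one-A)S^d=R^d,\qquad\text{with $g\in S$ acting as $g(A)$}.
\]

\subsection{Primary decomposition}\label{Sec.Primary}
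Suppose the characteristic polynomial of $A$ is $f_1f_2$, with $f_1,f_2$
monic and coprime in $K[x_0]$. Then
\[
K^d=\ker f_1(A)\oplus\ker f_2(A).
\]
Both summands are $A$-invariant, and the characteristic polynomial of $A$ on
$\ker f_\alpha(A)$ is $f_\alpha$.

\subsection{Supports}\label{Sec.Supp}
For $p\in\kk^{n+1}$, let $\cO_p$ be the ring of formal power series at $p$.
It is flat over $S$. For a finitely generated $S$-module $Q$, the set
$\Supp Q=\{p: Q\otimes_S\cO_p\ne0\}$ is the zero set of the annihilator of
$Q$. So, by the Nullstellensatz, any polynomial that vanishes on $\Supp Q$
has a power that kills $Q$.

\section{Global decomposability}\label{Sec.Main}

\begin{Theorem}[Kerner--Vinnikov]\label{Thm.Main}
Let $\cM$, $X_1$, $X_2$ be as in \S\ref{Sec.Setup}. Then $\cM$ is globally
decomposable if and only if it is locally decomposable at every point of
$X_1\cap X_2$.
\end{Theorem}

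\begin{proof}
A global decomposition is a local one at every point. For the converse,
choose coordinates with $(1:0:\dots:0)\notin X$. The coefficient of $x_0$ in
$\cM$ is then invertible. After multiplying by its inverse and rescaling
$f_1,f_2$, we may assume that
\[
\cM=x_0\one-A,
\]
where $A$ is linear in $x_1,\dots,x_n$, and that $f_1,f_2$ are monic in $x_0$.

\smallskip
\textbf{Step 1.} The projector.
By Gauss's lemma $f_1,f_2$ are coprime in $K[x_0]$. Hence
$a_1f_1+a_2f_2=r$ for some $a_1,a_2\in S$ and $0\ne r\in R$. Passing to a
homogeneous component, we may assume that the three terms are forms of the
same degree. The matrix
\[
P=\frac{a_2(A)f_2(A)}{r}=\one-\frac{a_1(A)f_1(A)}{r}
\]
is the identity on $\ker f_1(A)$ and zero on $\ker f_2(A)$, so it is the
projector of the decomposition in \S\ref{Sec.Primary}. Its entries are
rational functions of $x_1,\dots,x_n$, homogeneous of degree zero.

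\smallskip
\textbf{Step 2.} The denominators of $P$.
Put
\[
C=S^d/\cM S^d,\qquad C_\alpha=\{c\in C: f_\alpha c=0\},\qquad
Q=C/(C_1+C_2).
\]
Let $0\ne p\in\kk^{n+1}$. Over $\cO_p$, the matrix $\cM$ is equivalent to
some $\cM_1\oplus\cM_2$ with $\det\cM_\alpha=f_\alpha$ up to a unit. Indeed,
if $f_1(p)=f_2(p)=0$, this is the hypothesis pulled back from $\PP^n$, since
passing to an affine chart only divides $\cM$ by a unit of $\cO_p$. Otherwise
one of $f_1,f_2$ is a unit, and we take the corresponding block to be empty.
Thus
\[
C\otimes\cO_p\cong\Coker\cM_1\oplus\Coker\cM_2 .
\]
By Cramer's rule $f_\alpha$ kills the $\alpha$-th summand. By flatness, the
elements of $C\otimes\cO_p$ killed by $f_\alpha$ are those of
$C_\alpha\otimes\cO_p$. Hence $Q\otimes\cO_p=0$.

So $\Supp Q\subseteq\{0\}$, and by \S\ref{Sec.Supp} there is an $N$ with
$x_j^NQ=0$ for $j=1,\dots,n$. By \S\ref{Sec.Coker} this means that for every
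$v\in R^d$ we can write
\[
x_j^Nv=v_1+v_2,\qquad v_\alpha\in R^d,\quad f_\alpha(A)v_\alpha=0.
\]
Then $x_j^NPv=v_1\in R^d$. Therefore $x_j^NP$ is a polynomial matrix.

\smallskip
\textbf{Step 3.} The projector is constant.
If $n\ge2$, the reduced denominator of each entry of $P$ divides both $x_1^N$
and $x_2^N$. The entry is thus a polynomial, homogeneous of degree zero, that
is, a constant. If $n=1$, homogeneity alone makes it constant.

Consequently the image $\ker f_1(A)$ and the kernel $\ker f_2(A)$ of $P$ have
bases in $\kk^d$. Let $U\in GL(d,\kk)$ have these two bases as its columns.
By \S\ref{Sec.Primary},
\[
U^{-1}\cM U=(x_0\one-A_1)\oplus(x_0\one-A_2),\qquad
\det(x_0\one-A_\alpha)=f_\alpha. \qedhere
\]
\end{proof}

Poles occur in codimension one, so the hypothesis need only be checked at
finitely many points.

\begin{Corollary}\label{Cor.Generic}
If every irreducible component of $X_1\cap X_2$ contains a point at which
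$\cM$ is locally decomposable, then $\cM$ is globally decomposable.
\end{Corollary}

\begin{proof}
We may assume $n\ge2$. The components of the cone
$\{f_1=f_2=0\}\subset\kk^{n+1}$ have dimension $n-1$. By the local argument
in Step~2, $\Supp Q$ is a closed subset of this cone that contains none of
them. So the closure $Z$ of its image under
$(x_0,\dots,x_n)\mapsto(x_1,\dots,x_n)$ has dimension at most $n-2$.

Given an irreducible $q\in R$, we can therefore choose $h\in R$ that vanishes
on $Z$ and is not divisible by $q$. Some power $h^N$ kills $Q$, so $h^NP$ is
polynomial, as in Step~2. Hence $q$ divides no reduced denominator of $P$.
Thus $P$ is polynomial, and we conclude as in Step~3.
\end{proof}

\begin{Example}
For the two lines $f_1=x_0-x_1$ and $f_2=x_0$ in $\PP^2$, take
\[
\cM=\begin{pmatrix}x_0-x_1&-x_2\\0&x_0\end{pmatrix},\qquad\text{so that}\qquad
P=\begin{pmatrix}1&x_2/x_1\\0&0\end{pmatrix}.
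\]
At the node $(0:0:1)$ the corank of $\cM$ is one, so $\cM$ is not locally
decomposable there. The image of the node in $\PP^1$ is exactly the pole
of $P$.
\end{Example}

\section{Kernel sheaves of determinantal representations}\label{Sec.Kernels}
Here $X=\{f=0\}\subset\PP^n$ is any hypersurface of degree $d$, with $n\ge2$
and prime factorization $f=\prod g_\beta^{p_\beta}$. The \emph{kernel sheaf}
of a representation $\cM$ with $\det\cM=f$ is the kernel of
$\cM:\cO_X(d-1)^d\to\cO_X(d)^d$. A coherent sheaf on $X$ is
\emph{torsion-free} if no non-zero subsheaf has support of dimension less
than $n-1$. It has \emph{multi-rank} $(p_\beta)$ if its stalk at the generic
point of each $\{g_\beta=0\}$ has length $p_\beta$.

\begin{Theorem}[{\cite[Theorem~A]{B}, \cite[Theorems~4.1 and 4.3]{KV}}]
A torsion-free sheaf $E$ of multi-rank $(p_\beta)$ is the kernel sheaf of a
representation of $X$ if and only if
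\[
H^0(E(-1))=H^{n-1}(E(1-n))=0,\qquad
H^i(E(j))=0\quad(0<i<n-1,\ j\in\mathbb Z).
\]
\end{Theorem}

The proof uses the projection of \cite{ES} and a pointwise form of
Beilinson's Koszul argument \cite{Bei}.

\begin{proof}
Over $S$, the equation $\cM u=fv$ is equivalent to $u=\adj(\cM)v$, and
$\adj(\cM)v=fw$ is equivalent to $v=\cM w$. So $\adj(\cM)$ maps the cokernel
of the injection $\cM:\cO_{\PP^n}(-1)^d\to\cO_{\PP^n}^d$ isomorphically onto
the kernel sheaf. Necessity now follows from the cohomology of line bundles
on $\PP^n$.

For sufficiency put $m=n-1$. A general linear form gives injections
$E(j-1)\to E(j)$ whose cokernels are supported in dimension less than $m$.
They are injective on $H^0$ and surjective on $H^m$. Hence
$E(-1),\dots,E(-m)$ have no cohomology at all. Take coordinates with
$(1:0:\dots:0)\notin X$, let $\pi:X\to\PP^m$ be the projection from this
point, and put $F=\pi_*E$. As $\pi$ is finite, $F$ is coherent and
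$H^i(F(j))=H^i(E(j))$.

For $y\in\PP^m$, take the Koszul complex of $m$ linear forms defining $y$,
\[
0\to F(-m)\to\dots\to F(-1)^m\to F\to0,
\]
with $F$ in degree zero. The other terms have no cohomology, so its
hypercohomology in degree zero is $H^0(F)$. On the other hand, its cohomology
sheaves are supported at $y$, so the same group is $F\otimes\kk(y)$. Thus the
evaluation $H^0(F)\to F\otimes\kk(y)$ is bijective for every $y$. The map
$H^0(F)\otimes\cO_{\PP^m}\to F$ is then surjective by Nakayama's lemma. It is
injective because a local section of its kernel vanishes at every point.

Hence $\bigoplus_jH^0(E(j))\cong R^s$ as a graded $R$-module, where
$s=h^0(E)$, and $x_0$ acts on it by a matrix $A$ of linear forms. By
\S\ref{Sec.Coker}, $E$ is the cokernel sheaf of $\cM=x_0\one-A$. Over a
discrete valuation ring, the length of a cokernel is the order of the
determinant. Applying this along each prime divisor of $\PP^n$ gives
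$\det\cM=f$ up to a constant, and so $s=d$.
\end{proof}

\section{Symmetric and self-adjoint representations}\label{Sec.Sym}
We return to the setting of \S\ref{Sec.Setup}. Let $*$ denote either
transposition or, when $\kk=\mathbb C$ and $f_1,f_2$ are real, conjugate
transposition with the variables fixed. The symmetric case of the next
statement is \cite[Proposition~5.3, part~3]{KV}.

\begin{Corollary}
If $\cM=\cM^*$ is locally decomposable at every point of $X_1\cap X_2$, then
it has a global decomposition of the form $U^*\cM U=\cM_1\oplus\cM_2$.
\end{Corollary}

\begin{proof}
Choose coordinates as in Theorem~\ref{Thm.Main}, and write
$\cM=B(x_0\one-A)$ with $B$ constant and invertible. In the self-adjoint case
take the coordinates and $a_1,a_2,r$ to be real. From $\cM=\cM^*$ we get
$BA=A^*B$. The projector $P$ is a polynomial in $A$ with coefficients fixed
by $*$, so $BP=P^*B$ and $\cM P=P^*\cM$. Hence $P^*\cM(\one-P)=0$.

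For the matrix $U$ of Step~3, it follows that $U^*\cM U$ is block-diagonal,
and so is its $x_0$-coefficient $U^*BU$. Finally,
\[
U^*\cM U=(U^*BU)\big((x_0\one-A_1)\oplus(x_0\one-A_2)\big),
\]
so the blocks have determinants $f_1,f_2$ up to constants.
\end{proof}

\end{document}
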